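\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\homm}{\mathfrak{hom}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\QQ}{\mathbb Q}\newcommand{\TT}{\mathbb T}\newcommand{\PP}{\mathbb P}
\newcommand{\bp}{\mathbf p}\newcommand{\br}{\mathbf r}

\title[The homogeneity numbers of barriers]{The homogeneity numbers of barriers: A transfinite hierarchy of cardinal invariants}
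\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homogeneity number $\homm_\cB$ of a barrier $\cB$ is the least size of a family of infinite sets that contains a homogeneous set for every $2$-coloring of $\cB$. Corral, Guzm\'an, L\'opez-Callejas, Memarpanahi, Szeptycki and Todor\v{c}evi\'c asked whether it always equals $\homm_2$, the corresponding invariant of Ramsey's theorem. We show that consistently it is larger for every barrier of infinite rank. We also determine all provable inequalities between these cardinals for uniform barriers of rank at least $2$: $\homm_\cB\le\homm_\cC$ holds in \textsf{ZFC} if $\rho(\cB)<\rho(\cC)\cdot\w$, and it consistently fails otherwise. The proof uses a new bounding forcing with ultrafilters as side conditions, and a preservation theorem for its iterations.
\end{abstract}

\maketitle

\section{Introduction}

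A. Blass \cite{blasssimple} attached two cardinal invariants, $\mathfrak{par}_n$ and $\homm_n$, to Ramsey's theorem in dimension $n$. The second is the least size of a family of infinite sets containing a homogeneous set for each $2$-coloring of $[\w]^n$. Neither cardinal detects the dimension. By results of Blass and J. Brendle \cite{blasssimple,brendle}, for all $n\ge2$,
\[\mathfrak{par}_n=\min\{\mathfrak b,\mathfrak s\}\qquad\text{and}\qquad\homm_n=\max\{\mathfrak d,\mathfrak r_\sigma\}.\]
T. Goto \cite{goto} has recently compared the finite dimensions by the finer tool of Borel--Tukey morphisms.

The theorem of Nash-Williams \cite{nw} extends Ramsey's theorem to barriers, whose rank $\rho$ is a transfinite dimension. While extending the higher dimensional sequential compactness of \cite{ks} to barriers, the authors of \cite{cglmst} introduced the cardinals $\mathfrak{par}_\cB$ and $\homm_\cB$. They proved that $\mathfrak{par}_\cB=\mathfrak{par}_2$ and $\homm_2\le\homm_\cB$ for all non-trivial barriers, and that $\homm_\cB$ is at most the character of any Ramsey ultrafilter. They asked whether $\homm_\cB=\homm_2$ always holds. We show that the answer is consistently negative, and that the hierarchy can be split at any infinite indecomposable ordinal.

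\begin{thm}\label{main}
Assume \textsf{CH} and let $\lambda=\w^\xi$, where $1\le\xi<\w_1$. There is a cardinal preserving extension in which $\mathfrak d=\aleph_1$, $\mathfrak c=\aleph_2$ and
\begin{enumerate}
\item $\homm_\cB=\aleph_1$ for every non-trivial barrier $\cB$ of rank less than $\lambda$,
\item $\homm_\cB=\aleph_2$ for every uniform barrier $\cB$ of rank at least $\lambda$.
\end{enumerate}
If $\lambda=\w$, then (2) holds for all barriers of infinite rank.
\end{thm}

No other separations are possible among uniform barriers.

\begin{thm}\label{classification}
Let $\cB$ and $\cC$ be uniform barriers of rank at least $2$. If $\rho(\cB)<\rho(\cC)\cdot\w$, then $\homm_\cB\le\homm_\cC$. Otherwise, over any model of \textsf{CH}, one can force $\homm_\cC<\homm_\cB$.
\end{thm}

Thus the Nash-Williams theorem yields one cardinal invariant for each countable ordinal $\xi$, the leading exponent of the rank, and any two of them are consistently different.

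The closest earlier construction is the model of $\mathfrak r<\mathfrak u$ of M. Goldstern and S. Shelah \cite{gs}, in which each step destroys an ultrafilter and preserves many Ramsey ultrafilters. Here each step must destroy all Ramsey ultrafilters at once. Our conditions are finitely branching trees with norms, in the tradition of \cite[Chapter 7]{bj}. Their nodes carry ultrafilters, and fusion comes from the compactness of $\beta\w$. The preservation argument borrows two ideas of Blass and Shelah: the limit step in the preservation of P-points \cite{bs87}, and matrices of forcing notions with coherent ultrafilters \cite{bs89}.

In Section \ref{seczfc} we prove the \textsf{ZFC} inequalities. In Section \ref{secforcing} we define the forcing and show that it destroys homogeneous families in rank $\lambda$. Sections \ref{seconestep} and \ref{seciteration} show that it preserves them in all smaller ranks, first for one step and then for the iteration. Section \ref{secmodels} concludes the proofs.

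We follow \cite{blasshandbook} for cardinal invariants. Colorings take values in $\{+,-\}$, and $S$ is the set of nonempty finite subsets of $\w$. We write $u\sqsubseteq s$ for initial segments and $u<v$ for $\max u<\min v$. A set $A$ is \emph{$h$-sparse} if $\min A\ge h(0)$ and $k'\ge h(k)$ for all $k<k'$ in $A$. An infinite set $R$ is \emph{unsplit over $M$} if it is almost contained in $X$ or in $\w\setminus X$ for each $X\in\cP(\w)\cap M$. A \emph{model} is a transitive model of a large enough finite fragment of \textsf{ZFC}. Throughout, $\lambda=\w^\xi$ with $1\le\xi<\w_1$, so that $\lambda$ is closed under addition.

\section{Barriers and fronts}\label{seczfc}

For $\cE\subseteq[\w]^{<\w}$ let $T(\cE)$ be the tree consisting of $\emptyset$ and the initial segments of members of $\cE$, and let $\rho(\cE)$ be the rank of its root. Put $\cE|R=\{s\in\cE:s\subseteq R\}$ and $\cE[s]=\{t\setminus s:s\sqsubseteq t\in\cE\}$, and write $\cE[m]$ for $\cE[\{m\}]$.

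A \emph{front} on $R$ is a $\sqsubseteq$-antichain of nonempty finite subsets of $R$ that contains an initial segment of each infinite subset of $R$. A \emph{barrier} is a front on $\w$ that is a $\subseteq$-antichain; it is \emph{non-trivial} if its rank is at least $2$. A set $H$ is \emph{homogeneous} for a coloring of $\cF$ if the coloring is constant on $\cF|H$, and \emph{almost homogeneous} if a cofinite subset of $H$ is homogeneous. By \cite{nw}, every coloring of a front has an infinite homogeneous set.

We use the following facts from \cite{at} and \cite[Section 2]{cglmst}.
\begin{itemize}
\item There are uniform barriers of every rank $1\le\mu<\w_1$. If $\cC$ is uniform, then $\rho(\cC|R)=\rho(\cC)$ for all infinite $R$. If moreover $\rho(\cC)>1$, the $\cC[m]$ are uniform, and their ranks either all equal the predecessor of $\rho(\cC)$ or increase to $\rho(\cC)$.
\item If $s<t$ belong to a barrier, then $|s|\le|t|$. A barrier of finite rank $n$ agrees with $[\w]^n$ on a cofinite set.
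\end{itemize}
Call a barrier $\cC$ \emph{$\lambda$-high} if for each $\mu<\lambda$ and almost all $m$ we have $\rho(\cC[m]|R)>\mu$ for every infinite $R$. By these facts, uniform barriers of rank at least $\lambda$ are $\lambda$-high, and all barriers of infinite rank are $\w$-high.

\begin{lem}\label{coding}
Let $\cC$ be $\lambda$-high. For $i\in\w$, let $c_i$ be a coloring of a front $\cF_i$ on a cofinite set, with $\rho(\cF_i)<\lambda$. There is a coloring of $\cC$ whose infinite homogeneous sets are almost homogeneous for every $c_i$.
\end{lem}

\begin{proof}
Let $I_m$ be the set of $i\le m$ such that the base of $\cF_i$ contains $\w\setminus m$ and $\rho(\cC[m]|R)>\rho(\cF_i)\cdot2$ for all infinite $R$. Each $i$ lies in almost all $I_m$. For $t\in\cC[m]$, give $\{m\}\cup t$ the color $+$ if and only if for every $i\in I_m$ there are $u<v$ in $\cF_i$ with $u\cup v\sqsubseteq t$ and $c_i(u)=c_i(v)$.

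Let $H$ be infinite and $m=\min H$. Take an infinite $H'\subseteq H\setminus\{m\}$ such that, for each $i\in I_m$, the set $H'$ is homogeneous for $c_i$, and either all or none of the $t\in\cC[m]|H'$ begin with some $u\cup v$, where $u<v$ are in $\cF_i$. In the second case each such $t$ is an initial segment of some $u\cup v$. That gives $\rho(\cC[m]|H')\le\rho(\cF_i)\cdot2$, which is false. So $\cC|H$ has members of color $+$.

Now let $H$ be homogeneous, necessarily in color $+$, and take $m\in H$ with $i\in I_m$. If $u<v$ are in $\cF_i|(H\setminus(m+1))$, an infinite subset of $H$ beginning with $\{m\}\cup u\cup v$ shows that $c_i(u)=c_i(v)$. Hence $H\setminus(m+1)$ is homogeneous for $c_i$.
\end{proof}

\begin{dfn}
An infinite set $R$ \emph{stabilizes} a coloring $c$ of a front $\cF$ if $c$ extends to a coloring $\bar c$ such that, for each non-terminal $s\in T(\cF|R)$, we have $\bar c(s\cup\{k\})=\bar c(s)$ for almost all $k\in R$.
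\end{dfn}

If $R$ stabilizes $c$, let $h(k)$ exceed the exceptions for all $s\subseteq k+1$. Then
\begin{equation}\label{thin}
\text{every $h$-sparse subset of $R$ is homogeneous for $c$.}
\end{equation}

\begin{propo}\label{zfc}
If $\cC$ is a non-trivial uniform barrier and $\cB$ is a non-trivial barrier with $\rho(\cB)<\rho(\cC)\cdot\w$, then $\homm_\cB\le\homm_\cC$.
\end{propo}

\begin{proof}
For finite ranks this follows from $\homm_n=\homm_2$. Otherwise choose $\lambda$ with $\lambda\le\rho(\cC)<\lambda\cdot\w$. Let $\cH$ witness $\homm_\cC$, and close it under composition of increasing enumerations. We claim that for $R\in\cH$, every coloring $c$ of a front on $R$ of rank less than $\lambda\cdot n$ is stabilized by a subset of $R$ in $\cH$. We use induction on $n\ge1$.

By Lemma \ref{coding}, transported to $R$, some $R'\subseteq R$ in $\cH$ is almost homogeneous for $t\mapsto c(s\cup t)$ for every non-terminal node $s$ of rank less than $\lambda$. Let $\bar c(s)$ be the eventual color. The stabilization equation then holds along $R'$ at these nodes, and we are done if the root is among them.

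If not, the minimal nodes of rank less than $\lambda$ form a front, colored by $\bar c$. A node of old rank $\lambda+\nu$ has rank at most $\nu+1$ in its tree, so this front has rank less than $\lambda\cdot(n-1)$. The inductive hypothesis, applied inside $R'$, proves the claim.

Since $\mathfrak d\le\homm_\cC$, the proposition follows from \eqref{thin}.
\end{proof}

\section{A forcing that destroys homogeneous families}\label{secforcing}

Fix a uniform barrier $\cB_\mu$ of rank $\mu$ for each $1\le\mu<\lambda$. The forcing $\QQ$ adds a coloring of $S$. Its nodes make forecasts about this coloring, which we call states.

\begin{dfn}
A \emph{state at time $\ell$} is a function $a$ on $S$, taken together with $\ell$, such that $a(s)$ is a color if $s\subseteq\ell$, and otherwise is a color, the symbol $\dagger$, or a set $u\in S$ with $u\sqsubseteq s$ and $\max u\ge\ell$. It is \emph{deep} if for every $\mu<\lambda$ there is $\nu<\lambda$ such that
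\[\rho\big(a[\cB_\nu|R]\cap S\big)\ge\mu\quad\text{for every infinite }R.\]
\end{dfn}

Informally, $a(s)=u$ says that an adversary may choose the color of $s$ at time $\max u$, making one choice for all sets with the same $u$. The symbol $\dagger$ promises nothing.

\begin{dfn}
An \emph{input} is a coloring $\varphi$ of $S$. A state $a'$ at a time $\ell'\ge\ell$ \emph{obeys $(a,\varphi)$ at $s$} if $a(s)=\dagger$ or
\[a'(s)=\begin{cases}\varphi(u)&\text{if $a(s)$ is a set $u$ with $\max u<\ell'$,}\\ a(s)&\text{otherwise.}\end{cases}\]
A finite set $F$ of states \emph{$m$-covers $a$ for $\varphi$} if for any $m$ members of $S$, some $a'\in F$ obeys $(a,\varphi)$ at all of them. It \emph{$m$-covers $a$} if it does so for every $\varphi$.
\end{dfn}

Obedience is transitive, so covers can be composed. It involves only the values of $\varphi$ on subsets of $\ell'$.

For an ultrafilter $U$ on $S$, possibly principal, obeying \emph{at $U$} means obeying at $U$-many $s$. We call $U$ \emph{quiet} for $a$ if for every $n$ there are $U$-many $s$ such that $a(s)$ is a color or a set with maximum at least $n$. At a quiet $U$, obedience means that $a'$ and $a$ agree on a set in $U$. We write $a'=_Oa$ if they agree modulo every $U\in O$.

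\begin{lem}\label{ultra}
Suppose that $F$ $m$-covers $a$ for $\varphi$. Then for any $m$ ultrafilters, some member of $F$ obeys $(a,\varphi)$ at all of them. In particular, if $O$ is a set of $n\le m$ ultrafilters quiet for $a$, then $\{a'\in F:a'=_Oa\}$ $(m-n)$-covers $a$ for $\varphi$.
\end{lem}

\begin{proof}
Otherwise assign to each $a'\in F$ one of the ultrafilters and a set in it on which $a'$ disobeys. For each ultrafilter pick a point in the intersection of the sets assigned to it. No member of $F$ obeys at all these points.
\end{proof}

A \emph{label} is a pair $(a,O)$, where $a$ is a deep state and $O$ is a finite set of ultrafilters quiet for $a$, called \emph{commitments}. Put $(a',O')\le(a,O)$ if the times satisfy $\ell'\ge\ell$, the states agree on the subsets of $\ell$, $O'\supseteq O$ and $a'=_Oa$.

\begin{dfn}
A condition $p\in\QQ$ is a finitely branching subtree of $\w^{<\w}$ without terminal nodes, with a label $(a_t,O_t)$ of time $\ell_t$ at each node $t$, such that:
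\begin{enumerate}
\item along the tree, the labels decrease and the times strictly increase;
\item for every $m$, all but finitely many nodes $t$ are \emph{$m$-covered}, meaning that the states of the immediate successors of $t$ $m$-cover $a_t$.
\end{enumerate}
We put $q\le p$ if there is a strictly increasing map $\pi$ from the tree $q$ to the tree $p$ such that the label of each $t$ is below the label of $\pi(t)$.
\end{dfn}

Let $a_p$ and $\ell_p$ be the state and the time of the root of $p$. Let $\|p\|$ be the supremum of the $m$ such that all nodes of $p$ are $m$-covered. The cone of $p$ above $t$ is a condition $p/t\le p$, and the cones at any fixed level are predense below $p$. Say that $r$ is \emph{strictly below} $p$ if $r\le p/t$ for a node $t$ other than the root. Passing to a high cone shows that the $r$ strictly below $p$ with $\|r\|$ and $\ell_r$ as large as we wish are dense below $p$.

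There is a greatest condition. Its nodes at level $\ell$ correspond to the colorings of $S\cap\cP(\ell)$, with $a(s)=s$ for $s\not\subseteq\ell$ and no commitments. A generic filter $G$ determines a coloring $c_G$ of $S$, by $c_G(s)=a_p(s)$ for $p\in G$ with $s\subseteq\ell_p$.

\begin{lem}\label{commit}
Let $O$ be a finite set of ultrafilters quiet for $a_p$, with $|O|\le\|p\|$. There is $p'\le p$ such that $a_q=_Oa_p$ for all $q\le p'$.
\end{lem}

\begin{proof}
Keep the nodes $t$ such that $a_{t'}=_Oa_p$ for all $t'\subseteq t$, and add $O$ to their commitments. By Lemma \ref{ultra}, a surviving node that was $m$-covered is now $(m-|O|)$-covered.
\end{proof}

The next lemma is the reason for having commitments.

\begin{lem}\label{cover}
If $m\le\|p\|$ and $D$ is dense below $p$, there are finitely many extensions of $p$ in $D$ whose root states $m$-cover $a_p$.
\end{lem}

\begin{proof}
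Fix an input $\varphi$ and ultrafilters $U_1,\dots,U_m$. By Lemma \ref{ultra}, there are nodes $t$ of arbitrarily large time such that $a_t$ obeys $(a_p,\varphi)$ at every $U_i$. Disregard the $U_i$ modulo which $a_p$ is $\dagger$. Any other $U_i$ is quiet for $a_p$, or else $\max a_p(s)$ is constant modulo $U_i$. In both cases $U_i$ is quiet for $a_t$ once $\ell_t$ is large.

Apply Lemma \ref{commit} to $p/t$ and these ultrafilters, and extend the result to some $r\in D$. Then $a_r$ obeys $(a_p,\varphi)$ at every $U_i$. This remains true throughout a neighborhood of $(\varphi,U_1,\dots,U_m)$ in the compact space $\{+,-\}^S\times(\beta S)^m$. Take a finite subcover.
\end{proof}

Let $h_n(p)$ be the least $h\ge n$ such that all nodes of $p$ of height at least $h$ are $n$-covered. Put $q\le_np$ if the two labelled trees coincide up to level $h_n(p)$, some witness to $q\le p$ is the identity there, and $h_n(q)=h_n(p)$. These relations are transitive and decrease with $n$.

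\begin{propo}\label{axiomA}
\begin{enumerate}
\item If $p_{n+1}\le_np_n$ for all $n\ge n_0$, there is $q$ with $q\le_np_n$ for all $n\ge n_0$.
\item For every $p$, $n$ and dense open $D$ there is $q\le_np$ all of whose cones at some level belong to $D$.
\end{enumerate}
Hence $\QQ$ is proper and $\w^\w$-bounding.
\end{propo}

\begin{proof}
(1) Let $q$ agree with $p_n$ up to level $h_n(p_n)$ for every $n$. Its nodes from that level on are $n$-covered. The compositions of the witnessing maps stabilize at each node, and their limit witnesses $q\le_np_n$.

(2) For each $t$ at level $h_n(p)$, apply Lemma \ref{cover} to $p/t$, with $m=n$ and the set of $r\in D$ strictly below $p/t$ with $\|r\|\ge n$. Replace the cones above the immediate successors of $t$ by the finitely many conditions obtained.
\end{proof}

To control the chain condition we verify Shelah's $\aleph_2$-properness isomorphism condition \cite[Chapter VIII, \S2]{shelah}, in the following form.

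\begin{propo}\label{pic}
Let $\iota:N_0\to N_1$ be an isomorphism of countable elementary submodels of a large $H(\chi)$ that contain $\QQ$, with $\iota(\QQ)=\QQ$. For $p\in\QQ\cap N_0$ there is $q\le p,\iota(p)$ that is generic for both models and forces $r\in\dot G\leftrightarrow\iota(r)\in\dot G$ for all $r\in\QQ\cap N_0$.
\end{propo}

\begin{proof}
List the dense open sets in $N_0$ as $D_n$. Let $p_0=p$, and choose $p_{n+1}\le_np_n$ in $N_0$ by Proposition \ref{axiomA}(2) for $D_n$. Let $q$ be the fusion, with each set $O_t$ of commitments replaced by $O_t\cup\iota[O_t]$.

Since $\iota$ fixes hereditarily countable sets, $\iota(p_n)$ is $p_n$ with each commitment $U$ replaced by $\iota(U)$. Moreover $U$ and $\iota(U)$ have the same members in $N_0$, and every state of $q$ is in $N_0$. So $q$ is a condition, and a single map witnesses both $q\le p_{n+1}$ and $q\le\iota(p_{n+1})$.

Thus every high enough cone of $q$ is below both $r'$ and $\iota(r')$ for some $r'\in D_n\cap N_0$. This gives genericity. The last assertion follows by taking for $D_n$ the conditions that are below $r$ or incompatible with $r$.
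\end{proof}

\begin{propo}\label{kill}
For every infinite $R$ in the ground model, $\QQ$ forces that $R$ is not almost homogeneous for $c_G\rest\cB_\nu$, for some $\nu<\lambda$.
\end{propo}

\begin{proof}
Let $\|p\|\ge1$. As $a_p$ is deep, there are $\nu$ and sets $s_n\in\cB_\nu|(R\setminus n)$, for $n\in\w$, such that $a_p(s_n)\in S$. A non-principal ultrafilter $U$ on $\{s_n:n\in\w\}$ is quiet for $a_p$. Let $p'$ be given by Lemma \ref{commit} for $\{U\}$.

If $q\le p'$ and $\|q\|\ge1$, then $a_q(s_n)\in S$ for infinitely many $n$. Fix such an $n$ and a color. Going up $q$ and obeying the constant input at $s_n$, we reach a cone that gives $s_n$ this color. So $p'$ forces that each color is taken by infinitely many $s_n$.
\end{proof}

\section{Diagonalizing towers of ultrafilters}\label{seconestep}

Fix $1\le\alpha<\lambda$. To stabilize a name along a ground model set $R$, we shall let the input on a window around each point of $R$ be dictated by earlier inputs. The limit then depends on those earlier inputs. To stabilize it in turn, they must be dictated by still earlier ones, and so on through $\alpha$ levels. The following notation keeps track of this.

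Fix a finite-to-one map $\#:\alpha+2\to\w$ with $\#0=\#(\alpha+1)=0$.

\begin{dfn}
An \emph{address} is a pair $x=(\eta,v)$ with $\eta\le\alpha+1$, $v\in S$ and $\#\eta\le\max v$. Its \emph{level} is $\eta$ and its \emph{time} is $\max v$. If $\eta\le\alpha$ and $|v|\ge2$, its \emph{parent} is $x^+=(\eta',v')$, where $v'=v\setminus\{\max v\}$ and $\eta'>\eta$ is least with $\#\eta'\le\max v'$.

For $\gamma\le\alpha+1$, let $A_\gamma$ consist of the addresses with level in $[1,\gamma]$ and the parents of the addresses of level less than $\gamma$.
\end{dfn}

Only finitely many addresses have a given time, the sets $A_\gamma$ increase, and
\begin{equation}\label{early}
\text{members of $A_\gamma$ of level greater than $\gamma$ have time less than $\#\gamma$.}
\end{equation}
A \emph{plan} is a coloring of all addresses. Identifying $(0,v)$ with $v$, each plan includes an input. A \emph{record} is a finite partial coloring $z$ of $A_{\alpha+1}$. It determines a plan $\hat z$, where $\hat z(x)=z(x^+)$ if this is defined and $\hat z(x)=+$ otherwise.

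Let $N$ be a countable model and let $\QQ^N$ be its version of $\QQ$. A \emph{type} is an ultrafilter of the algebra $\cP(S)\cap N$. Lemma \ref{ultra} applies to types when the states are in $N$.

\begin{dfn}
A \emph{tower} over $N$ is an increasing sequence of models $M^\gamma$, $\gamma\le\alpha+1$, with $N\in M^0$, together with increasing non-principal ultrafilters $\cU^\gamma$ of $\cP(\w)\cap M^\gamma$, $\gamma\le\alpha$. We require that $\langle M^\eta,\cU^\eta:\eta<\gamma\rangle$ be definable in $M^\gamma$ from parameters.

The forcing $\TT^\gamma\in M^\gamma$ consists of the triples $\bp=(p,\Theta,z)$ such that $p\in\QQ^N$, $\Theta\in M^\gamma$ is a finite set of types quiet for $a_p$, $|\Theta|\le\|p\|$, and $z$ is a record with $\dom z\subseteq A_\gamma$. Put $(p',\Theta',z')\le(p,\Theta,z)$ if $p'\le p$, $\Theta'\supseteq\Theta$, $a_{p'}=_\Theta a_p$ and $z'\supseteq z$.
\end{dfn}

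Each of the definitions and lemmas below involves only an initial part of the tower, and will also be used for such initial parts.

The \emph{slack} of $\bp$ is $\|p\|-|\Theta|$, and its \emph{time} is $\ell_p$. Its \emph{reduct} to $\TT^\gamma$ is $\bp^\gamma=(p,\Theta\cap M^\gamma,z\rest A_\gamma)$. The members of $S\cup A_{\alpha+1}$ are called \emph{targets}. For a plan $\varphi$, we say that $\bp'=(p',\Theta',z')$ \emph{follows $(\bp,\varphi)$}
\begin{itemize}
\item at $s\in S$, if $a_{p'}$ obeys $(a_p,\varphi)$ at $s$;
\item at $x\in A_{\alpha+1}$, if $x\notin\dom z'\setminus\dom z$ or $z'(x)=\varphi(x)$.
\end{itemize}
A finite set of triples \emph{$m$-covers $\bp$ for $\varphi$} if for any $m$ targets, some member follows $(\bp,\varphi)$ at all of them. These covers compose, and Lemma \ref{ultra} holds for them with the same proof.

\begin{lem}\label{triples}
Let $\bp=(p,\Theta,z)\in\TT^\gamma$.
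\begin{enumerate}
\item If $D\in N$ is dense open below $p$, then $\bp$ has extensions $(p',\Theta,z)$ with $p'\in D$ and arbitrarily large slack.
\item If $\bp$ has slack at least $m$ and $\cD\in M^\gamma$ is dense below $\bp$, then some finite set of extensions of $\bp$ in $\cD$ $m$-covers $\bp$ for all plans.
\item If $\eta<\gamma$ and $K$ is $\TT^\gamma$-generic over $M^\gamma$, then $K^\eta=K\cap\TT^\eta$ is $\TT^\eta$-generic over $M^\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{cover} in $N$ with $m=|\Theta|$, and then Lemma \ref{ultra}.

(2) Work in $M^\gamma$. Consider the compact space of tuples made of a plan $\varphi$ and $m$ points, each of which is a type or a member of the one-point compactification of $A_{\alpha+1}$. Given a tuple, go up $p$ as in Lemma \ref{cover}, obeying at its types and at $\Theta$. We reach a node $t$ for which the types that are not disregarded are quiet. Replace $p$ by $p/t$ and add these types to $\Theta$. Extend $z$ by the values of $\varphi$ at those addresses of the tuple that lie in $A_\gamma\setminus\dom z$. Now extend this triple into $\cD$.

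The result follows $(\bp,\varphi)$ throughout a neighborhood of the tuple; at the point at infinity this holds because its record is finite. Take a finite subcover. Being an $m$-cover for all plans is absolute, since only finitely many values of the plan matter.

(3) Reducts show that members of $\TT^\eta$ compatible in $\TT^\gamma$ are compatible in $\TT^\eta$. Let $\cD\in M^\eta$ be dense open in $\TT^\eta$. The slack of $\bp^\eta$ is at least $n=|\Theta\setminus M^\eta|$. By (1), (2) and Lemma \ref{ultra}, some $(r,\Theta',z')\le\bp^\eta$ in $\cD$ has slack at least $n$ and satisfies $a_r=_\Theta a_p$. Then $(r,\Theta\cup\Theta',z\cup z')$ extends both it and $\bp$.
\end{proof}

We next isolate the sets that a ground model set can be forced into.

\begin{dfn}
Let $\gamma\le\alpha$, let $\bp=(p,\Theta,z)\in\TT^{\gamma+1}$, and let $\dot X\in M^\gamma$ be a $\TT^\gamma$-name for a subset of $\w$. Let $Y^\gamma_m(\bp,\dot X)$ be the set of $k$ such that $\bp^\gamma$ is $m$-covered for $\hat z$ by finitely many of its extensions in $\TT^\gamma$, each having slack at least $m$ and forcing $k\in\dot X$. This set belongs to $M^\gamma$ and decreases with $m$.

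The triple $\bp$ \emph{$m$-realizes} $\dot X$ if it has slack at least $m$ and $Y^\gamma_m(\bp,\dot X)\in\cU^\gamma$. It \emph{blocks} $\dot X$ if, for some $m$, no extension of $\bp$ $m$-realizes $\dot X$. For $K$ generic for $\TT^{\gamma+1}$ over $M^{\gamma+1}$, let
\[\cI^\gamma=\{\dot X[K^\gamma]:\text{some }\bp\in K\text{ blocks }\dot X\}\in M^{\gamma+1}[K].\]
\end{dfn}

\begin{lem}\label{ideal}
\begin{enumerate}
\item $\cI^\gamma$ is a proper ideal of $\cP(\w)\cap M^\gamma[K^\gamma]$. It contains every subset of $\w$ in $M^\gamma$ that is not in $\cU^\gamma$.
\item If $\bp$ forces $\dot X\notin\cI^\gamma$, then for each $m$ the triples that $m$-realize $\dot X$ are dense below $\bp$.
\item If $\eta<\gamma$, then $\cI^\gamma\cap M^\eta[K^\eta]\subseteq\cI^\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\bp^\gamma$ forces $\dot X\subseteq\dot X_0\cup\dot X_1$. We claim that
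\[Y^\gamma_{2m}(\bp,\dot X)\subseteq Y^\gamma_m(\bp,\dot X_0)\cup Y^\gamma_m(\bp,\dot X_1).\]
Take a cover witnessing $k\in Y^\gamma_{2m}(\bp,\dot X)$. By Lemma \ref{triples}(2), refine it to a $2m$-cover $F_0\cup F_1$ for $\hat z$, where the members of $F_i$ have slack at least $m$ and force $k\in\dot X_i$. If each $F_i$ failed at some $m$ targets, their union would fail at $2m$ targets. This proves the claim.

So if $\bp$ blocks $\dot X_0$ and $\dot X_1$, it blocks $\dot X$. Hence $\cI^\gamma$ is an ideal, and every name for a member of it is blocked by some triple in $K$. A triple of slack at least $m$ $m$-realizes $\check\w$, so the ideal is proper. Finally, $Y_m^\gamma(\bp,\check X)\subseteq X$.

(2) No extension of $\bp$ blocks $\dot X$.

(3) Otherwise there are a $\TT^\eta$-name $\dot X$ and $\bp=(p,\Theta,z)\in\TT^{\gamma+1}$ such that $\bp$ blocks $\dot X$ as a $\TT^\gamma$-name, say with the number $m$, while $\bp^{\eta+1}$ forces $\dot X\notin\cI^\eta$. By \eqref{early} we may assume that $z$ is defined on all members of $A_\eta$ of level greater than $\eta$.

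Let $n=|\Theta|$. By (2), Lemma \ref{triples}(2) and Lemma \ref{ultra}, some $\br=(r,\Theta',z')\le\bp^{\eta+1}$ in $\TT^{\eta+1}$ $(m+n)$-realizes $\dot X$ and satisfies $a_r=_\Theta a_p$. Put
\[\bp'=\big(r,\ \Theta\cup(\Theta'\cap M^\eta),\ z\cup z'\big)\le\bp.\]
This triple has slack at least $m$, and its reduct to $\TT^\eta$ is $\br^\eta$.

Take a cover witnessing $k\in Y^\eta_{m+n}(\br,\dot X)$. Keep the members whose root state is $=_\Theta a_p$, and add to each the types and the record of $(\bp')^\gamma$. The resulting triples extend $(\bp')^\gamma$, have slack at least $m$, force $k\in\dot X$, and $m$-cover $(\bp')^\gamma$ for $\widehat{z'}$. This covering consults the plan only at addresses of level at most $\eta$. Their parents lie in $A_{\eta+1}$, where $z\cup z'$ agrees with $z'$, so it is also a covering for $\widehat{z\cup z'}$.

Thus $Y^\gamma_m(\bp',\dot X)\supseteq Y^\eta_{m+n}(\br,\dot X)\in\cU^\eta\subseteq\cU^\gamma$. So $\bp'$ $m$-realizes $\dot X$, a contradiction.
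\end{proof}

We can now prove the main result of this section. In it $N$ is the transitive collapse of a countable $N^*\prec H(\chi)$ with $\QQ\in N^*$, and we identify $\QQ^N$ with $\QQ\cap N^*$.

\begin{thm}\label{onestep}
Consider a tower of countable models over $N$, a pseudointersection $R$ of $\cU^\alpha$, and $\bp\in\TT^{\alpha+1}$. Let $\dot\cU\in M^{\alpha+1}$ be a $\TT^{\alpha+1}$-name for an ultrafilter of $\cP(\w)\cap M^\alpha[K^\alpha]$ disjoint from $\cI^\alpha$. Then there is $h\in\w^\w$ with the following property.

For each $h$-sparse $\{n_0<n_1<\cdots\}\subseteq R$ there are countably many non-principal ultrafilters on $\w$ such that, if an infinite $I\subseteq\w$ belongs to none of them, then some $q\in\QQ$ forces: there is a filter $K\ni\bp$, $\TT^{\alpha+1}$-generic over $M^{\alpha+1}$, such that the first entries of its members are in $\dot G$, and $\{n_{2i+1}:i\in I\}$ is a pseudointersection of $\dot\cU[K]$.
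\end{thm}

\begin{proof}
List the dense open subsets of $\TT^{\alpha+1}$ in $M^{\alpha+1}$ as $\cD_j$, and the $\TT^\alpha$-names in $M^\alpha$ for subsets of $\w$ as $\dot X_j$. Call a triple \emph{tidy} if its record is defined exactly on the members of $A_{\alpha+1}$ whose time is less than the time of the triple. Tidy triples are dense by Lemma \ref{triples}(1).

\smallskip\noindent\emph{The tree.} We build a finitely branching tree from parameters
\[b_0<k_0<d_0\le b_1<k_1<d_1\le\cdots,\qquad k_j\in R.\]
Each node $t$ of height $j$ carries a tidy triple $\bp_t=(p_t,\Theta_t,z_t)$ of slack at least $4j$ and time $\ell_t\le b_j$. Let $(a_t,O_t)$ be the root label of $p_t$. The root carries a tidy extension of $\bp$ of time greater than $\#\alpha$.

Suppose that level $j$ and the number $b_j$ are given, and let $t$ have height $j$. Let $\dot Z_t$ name the intersection of those $\dot X_i$, $i<j$, that $\bp_t$ forces into $\dot\cU$. Put $m=4j+|\Theta_t|$.

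\emph{Step 1.} By Lemmas \ref{ideal}(2) and \ref{triples}(2), choose a $4j$-cover of $\bp_t$ for all plans, consisting of extensions $\bp'=(p',\Theta',z')$ that $m$-realize $\dot Z_t$, have time at least $b_j$, and have $z'$ defined on all members of $A_{\alpha+1}$ of time less than $b_j$.

\emph{Step 2.} Every large enough $k_j\in R$ lies in $Y^\alpha_m(\bp',\dot Z_t)$ for all these finitely many $t$ and $\bp'$. Given such a $k_j$, take a witnessing cover for each $\bp'$. Keep the members whose root state is $=_{\Theta_t}a_t$, and add to each the types in $\Theta_t$ and the record $z'$. We obtain extensions $\br$ of $\bp_t$ that have slack at least $4j$, force $k_j\in\dot Z_t$, and $4j$-cover $\bp'$ for $\widehat{z'}$.

\emph{Step 3.} For each such $\br$ choose a $4j$-cover for all plans, consisting of tidy extensions of $\br$ in $\cD_j$ that have slack at least $4(j+1)$ and first entry strictly below $p_t$. These triples are carried by the immediate successors of $t$. Finally, $d_j>k_j$ may be any number above all their times.

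Make all choices by a fixed well-ordering. Then each parameter is subject only to a lower bound depending on the earlier ones. Only finitely many sequences of parameters end below a given integer. So there is an increasing $h$ such that the construction succeeds whenever $b_0\ge h(0)$, $k_j\ge h(b_j)$, $d_j\ge h(k_j)$ and $b_{j+1}\ge d_j$.

Let $\{n_i:i\in\w\}\subseteq R$ be $h$-sparse. The countably many ultrafilters of the statement are the images of the non-principal ultrafilters on $\w$ in $N^*$ under the map sending $[n_{2i},n_{2i+2})$ to $i$. Let $I=\{i_0<i_1<\cdots\}$ belong to none of them. Run the construction with
\[(b_j,k_j,d_j)=(n_{2i_j},\,n_{2i_j+1},\,n_{2i_j+2}).\]
The intervals $[b_j,d_j)$ are the \emph{windows}. Their union $B$ belongs to no non-principal ultrafilter in $N^*$.

\smallskip\noindent\emph{The labels.} The \emph{chain} of $u\in S$ starts with $x_0=(0,u)$. It continues by $x_{i+1}=x_i^+$ for as long as $x_i$ has level at most $\alpha$ and time in $B$. We call $u$ \emph{lost} if at some such step $x_i^+$ is undefined or has its time in the same window as $x_i$. Otherwise the chain ends at an address $(\eta,u^*)$ with $u^*\sqsubseteq u$.

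Define a state $\tilde a_t$ at time $\ell_t$. If $a_t(s)$ is a color or $\dagger$, let $\tilde a_t(s)=a_t(s)$. If $a_t(s)$ is a set $u$, let
\[\tilde a_t(s)=\begin{cases}\dagger&\text{if $u$ is lost,}\\ u^*&\text{if $u$ is not lost and $\max u^*\ge\ell_t$,}\\ z_t(x_i)&\text{otherwise, for the first $x_i$ in the chain of time $<\ell_t$.}\end{cases}\]
Let $q$ be our tree with the labels $(\tilde a_t,O_t)$. We check that $q\in\QQ$.

First, $\tilde a_t=_{O_t}a_t$. Indeed, let $U\in O_t$, so that $U\in N^*$. If $a_t$ is not a color modulo $U$, the image of $U$ under $s\mapsto\max a_t(s)$ is a non-principal ultrafilter in $N^*$. It omits $B$, and $u^*=u$ whenever $\max u\notin B$. So each of $(\tilde a_t,O_t)$ and $(a_t,O_t)$ is below the other, and the new labels decrease along the tree.

Next we show that $\tilde a_t$ is deep. Let $\cF$ be the family of sets $\{w_1<\dots<w_r\}$, including $\emptyset$, for which there are ordinals $\alpha\ge\eta_1>\dots>\eta_r$ with $\#\eta_i\le w_i$. It is closed under subsets. The largest possible value of $\eta_r$ decreases under end extension, so $\rho(\cF)\le\alpha+1$.

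Given $\mu<\lambda$, let $\nu$ witness the deepness of $a_t$ for $\alpha+1+\mu$. Every infinite set has an infinite subset $R'$, above $\ell_t$, with at most one point in each window. Put
\[\cE=a_t[\cB_\nu|R']\cap S,\qquad\tilde\cE=\tilde a_t[\cB_\nu|R']\cap S.\]
If $u\in\cE$ is lost, its chain reached a singleton, and $u\in\cF$. If not, then $u^*\in\tilde\cE$ and $u\setminus u^*\in\cF$. So each node of $T(\cE)$ is its longest initial segment in $T(\tilde\cE)$ followed by a member of $\cF$. Therefore $\alpha+1+\mu\le\rho(\cE)\le\alpha+1+\rho(\tilde\cE)$, and $\rho(\tilde\cE)\ge\mu$.

\smallskip\noindent\emph{Covering.} We show that a node $t$ of height $j\ge1$ is $j$-covered. Let $\psi$ be an input and let $E\subseteq S$ have size at most $j$. Define a plan $\varphi$ by recursion on time:
\[\varphi(x)=\begin{cases}z_t(x)&\text{if $x\in\dom z_t$,}\\ \varphi(x^+)&\text{if not, and $x$ has a parent and has time in $B$,}\\ \psi(v)&\text{otherwise, where $x=(\eta,v)$.}\end{cases}\]
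Our targets are the members of $E$ together with certain addresses. For each $s\in E$ such that $a_t(s)$ is a set that is not lost, we include the addresses of positive level in its chain with time in $[\ell_t,d_j)$. Since $\ell_t\ge b_{j-1}$, this interval meets at most two windows. A chain has at most one address in each window, apart from its last address. So there are at most $4j$ targets.

Choose $\bp'$ from Step 1 following $(\bp_t,\varphi)$ at these targets. Then choose $\br$ from Step 2 following $(\bp',\widehat{z'})$, and $\bp_{t'}$ from Step 3 following $(\br,\varphi)$.

By Step 1 and \eqref{early}, the second choice consults the plan only at addresses of level at most $\alpha$ with time in $[b_j,d_j)$. If such an $x$ is in one of our chains, then $x^+$ is in the same chain and has time less than $b_j$. So $x^+$ is a target or is in $\dom z_t$, and
\[\widehat{z'}(x)=z'(x^+)=\varphi(x^+)=\varphi(x).\]
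Thus $\bp_{t'}$ follows $(\bp_t,\varphi)$ at all targets, except perhaps at sets $s$ with $\tilde a_t(s)=\dagger$.

We claim that $\tilde a_{t'}$ obeys $(\tilde a_t,\psi)$ at each $s\in E$. This is clear unless $a_t(s)$ is a set $u$ that is not lost. In that case let $\epsilon=\psi(u^*)$ if $\max u^*\ge\ell_t$, and let $\epsilon=\tilde a_t(s)$ otherwise. Then $\varphi$ has the value $\epsilon$ at every address of the chain with time at least $\ell_t$. There are three cases.
\begin{itemize}
\item If $\max u<\ell_{t'}$, then $\tilde a_{t'}(s)=a_{t'}(s)=\varphi(u)=\epsilon$.
\item If $\max u^*<\ell_{t'}\le\max u$, then $\tilde a_{t'}(s)=z_{t'}(x_i)$, where $x_i$ is a target or is the address that defined $\tilde a_t(s)$. Either way the value is $\epsilon$.
\item If $\ell_{t'}\le\max u^*$, then $\tilde a_{t'}(s)=u^*=\tilde a_t(s)$.
\end{itemize}
In each case this is what obedience requires. Hence $q\in\QQ$.

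\smallskip\noindent\emph{Conclusion.} For each immediate successor $t'$ of $t$, fix a witness to $p_{t'}\le p_t$ that sends the root to a node other than the root. Send each node $t''\supseteq t$ to the image of the root of $p_{t''}$ under the composition of these maps. This shows that $q/t\le p_t$.

Let $G\ni q$ be generic. The nodes $t$ with $q/t\in G$ form an infinite finitely branching tree, which has a branch. The triples along it generate a generic filter $K\ni\bp$ whose first entries are in $G$. If $\dot X_i[K^\alpha]\in\dot\cU[K]$, some triple on the branch forces this. By Step 2, $k_j\in\dot X_i[K^\alpha]$ for almost all $j$.
\end{proof}

\section{A preservation theorem}\label{seciteration}

Let $\langle P_\beta:\beta\le\w_2\rangle$ be the countable support iteration of $\QQ$ over $V$. For finite $F$, put $q\le_{F,n}p$ if $q\le p$ and $q\rest\zeta\Vdash q(\zeta)\le_np(\zeta)$ for all $\zeta\in F$.

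We use Baumgartner's fusion lemma \cite[\S7]{baumgartner}, which applies by Proposition \ref{axiomA}(1). It says that if $q_{j+1}\le_{F_j,n+j}q_j$, and the $F_j$ increase and exhaust the supports, then there is $q$ with $q\le_{F_j,n+j}q_j$ for all $j$. The next lemma is also standard.

\begin{lem}\label{bound}
Let $p\in P_\beta$, and let $F\subseteq\beta$ be finite and $n\in\w$. Given a name for an element of $V$, some $q\le_{F,n}p$ leaves only finitely many possibilities for it. Consequently such a $q$ can also be found that bounds a given name for a function in $\w^\w$, or covers a given name for a countable subset of $V$ by a countable set in $V$.
\end{lem}

\begin{proof}
We use induction on $|F|$, the case $F=\emptyset$ being trivial. Let $\zeta=\max F$. In $V[G_\zeta]$ consider the $r\le p$ that decide the name and satisfy $r\rest\zeta\in G_\zeta$. By Proposition \ref{axiomA}(2), there are $q(\zeta)\le_np(\zeta)$ and a finite set of such $r$ whose $\zeta$-th coordinates are predense below $q(\zeta)$. By induction, some $q\rest\zeta\le_{F\cap\zeta,n}p\rest\zeta$ confines this finite set to a list $r_1,\dots,r_k$. Above $\zeta$, let $q$ copy the first $r_i$ with $r_i\rest(\zeta+1)\in G_{\zeta+1}$. The last assertion follows by fusion.
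\end{proof}

Fix $1\le\alpha<\lambda$ and a countable $N^*\prec H(\chi)$ containing the iteration. Let $N$ be its transitive collapse; we do not distinguish members of $N^*$ from their images. Fix a countable model $M$ containing $N$ and $\#$, and a non-principal ultrafilter $\cU$ of $M$. From now on $\beta,\delta,\zeta$ range over $N^*\cap(\w_2+1)$.

Working in $M$, we define forcing notions $\PP^\gamma_\beta$, for $\gamma\le\alpha$, by recursion on $\beta$. Lemma \ref{matrix} is proved along with the definition.

\begin{dfn}
A condition in $\PP^\gamma_\beta$ is a pair $\bp=(p,e)$, where $p\in P_\beta\cap N$ and $e$ is a finite partial function on $\beta\cap N$. For $\zeta\in\dom e$, the value $e(\zeta)$ is a $\PP^\gamma_\zeta$-name for a pair $(\Theta,z)$, and $\bp\rest\zeta$ forces $(p(\zeta),\Theta,z)\in\TT^\gamma$. Here $\TT^\gamma$ is formed from $N[g_\zeta]$ and $M^\gamma=M[H^\gamma_\zeta]$, where $H^\gamma_\zeta$ is the generic filter and $g_\zeta$ is the set of first entries of its members.

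Put $(p',e')\le(p,e)$ if $p'\le p$, $\dom e'\supseteq\dom e$, and for each $\zeta\in\dom e$ the condition $(p',e')\rest\zeta$ forces that the new triple at $\zeta$ extends the old one.
\end{dfn}

An extension of $\bp\rest\beta$ can be \emph{glued} to the rest of $\bp$, giving an extension of $\bp$. In particular $\PP^\gamma_\beta$ is a complete suborder of $\PP^\gamma_\delta$ for $\beta<\delta$.

\begin{lem}\label{matrix}
\begin{enumerate}
\item $g_\beta$ is $P_\beta$-generic over $N$.
\item $\PP^\gamma_{\beta+1}$ is forcing equivalent to $\PP^\gamma_\beta*\dot\TT^\gamma$.
\item If $\eta<\gamma$, then $\PP^\eta_\beta$ is a complete suborder of $\PP^\gamma_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1) and (3) at $\beta$. Given a name for a triple, we can extend any condition to decide a name in $N$ for its first entry. By genericity of $g_\beta$, we can also arrange that true statements about this entry are forced by the $P_\beta$-part. This gives (2). Then Lemma \ref{triples}(1) and (3) give (1) and (3) at $\beta+1$.

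Let $\delta$ be a limit, let $\bp=(p,e)\in\PP^\gamma_\delta$, and fix $\beta<\delta$ with $\dom e\subseteq\beta$. If $D\in N$ is dense in $P_\delta$, the restrictions to $\beta$ of the members of $D$ below $p$ are dense below $p\rest\beta$. By (1) at $\beta$, some extension of $\bp\rest\beta$ has its first entry below one of them. Gluing proves (1).

Similarly, let $\cD$ be dense in $\PP^\eta_\delta$. By (3) at $\beta$, there is $\br\in\cD$ below $(p,\emptyset)$ such that $\br\rest\beta$ is compatible with $\bp\rest\beta$. Gluing a common extension to $\br$ shows that $\br$ is compatible with $\bp$.

Finally, suppose that $\bp$ extends $\br_0,\br_1\in\PP^\eta_\delta$. By (3) at $\beta$, the conditions $\br_0\rest\beta$, $\br_1\rest\beta$ and $(p\rest\beta,\emptyset)$ have a common extension in $\PP^\eta_\beta$. Glue it to $(p,\emptyset)$.
\end{proof}

\begin{lem}\label{possible}
Let $\beta<\delta$ and $\eta\le\gamma$. Let $\bp=(p,e)\in\PP^\gamma_\delta$ with $\dom e\subseteq\beta$, and let $H\ni\bp\rest\beta$ be $\PP^\gamma_\beta$-generic over $M$. For every $\PP^\eta_\delta$-name $\dot X$ for a subset of $\w$, the set
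\[Z(\bp,\dot X)=\{k:\text{some $\br\le\bp$ with $\br\rest\beta\in H$ forces }k\in\dot X\}\]
belongs to $M[H\cap\PP^\eta_\beta]$.
\end{lem}

\begin{proof}
Let $Z'$ be defined in the same way from $(p,\emptyset)$ and $\PP^\eta_\delta$. Gluing gives $Z'\subseteq Z(\bp,\dot X)$. Conversely, if $\br$ witnesses $k\in Z(\bp,\dot X)$, extend $H$ to a generic filter containing $\br$. Its trace on $\PP^\eta_\delta$ contains a witness to $k\in Z'$.
\end{proof}

Still in $M$, we choose for $\gamma<\alpha$ a $\PP^{\gamma+1}_\beta$-name $\dot\cU^\gamma_\beta$ for an ultrafilter of $\cP(\w)\cap M[H^\gamma_\beta]$. These ultrafilters will increase with both indices. The recursion is on $\beta$, and for fixed $\beta$ on $\gamma$. Start with $\cU^\gamma_0=\cU$.

At a successor, the models $M[H^\gamma_\beta]$ and the ultrafilters $\cU^\gamma_\beta$ form an initial part of a tower over $N[g_\beta]$. Choose $\cU^\gamma_{\beta+1}$ disjoint from $\cI^\gamma$ and containing $\cU^\eta_{\beta+1}$ for all $\eta<\gamma$. This is possible by Lemma \ref{ideal}(3), and the result contains $\cU^\gamma_\beta$ by Lemma \ref{ideal}(1).

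At a limit $\delta$, choose $\cU^\gamma_\delta$ containing $\cU^\eta_\delta$ for all $\eta<\gamma$ and $\cU^\gamma_\beta$ for all $\beta<\delta$. To see that this is possible, suppose that $\bp=(p,e)\in\PP^{\gamma+1}_\delta$ forces $\dot X\in\dot\cU^\eta_\delta$ and $\dot Y\in\dot\cU^\gamma_\beta$. Here $\dot X$ is a $\PP^\eta_\delta$-name and $\dot Y$ is a $\PP^\gamma_\beta$-name. We may increase $\beta$ so that $\dom e\subseteq\beta$. In a generic extension through $\bp$ we have $X\subseteq Z(\bp,\dot X)$. By Lemma \ref{possible},
\begin{equation}\label{Zlarge}
Z(\bp,\dot X)\in\cU^\eta_\delta\cap M[H^\eta_\beta]=\cU^\eta_\beta.
\end{equation}
So this set meets $Y$, and gluing gives an extension of $\bp$ forcing $\dot X\cap\dot Y\ne\emptyset$.

We now return to $V$.

\begin{dfn}
A \emph{solution at $\beta$} is a triple $(q,\dot H,R)$, where $q\in P_\beta$, $\dot H$ is a $P_\beta$-name, $R\in V$ is infinite, and $q$ forces that:
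\begin{enumerate}
\item $\dot H$ is $\PP^\alpha_\beta$-generic over $M$, and the first entries of its members are in $\dot G_\beta$;
\item $R$ is unsplit over $M[\dot H]$;
\item $R$ is a pseudointersection of $\dot\cU^\gamma_\beta[\dot H]$ for every $\gamma<\alpha$.
\end{enumerate}
\end{dfn}

By (1), $q$ forces that $N[g_\beta]$ is the transitive collapse of $N^*[G_\beta]$. In the next lemma it is essential that we may shrink $R$ and may strengthen $q$ in the sense of fusion.

\begin{lem}\label{induction}
Let $\beta<\delta$ and let $(q,\dot H,R)$ be a solution at $\beta$. Suppose that $q$ forces $\dot\bp\in\PP^\alpha_\delta$ and $\dot\bp\rest\beta\in\dot H$. For each finite $F\subseteq\beta$ and $n\in\w$ there is a solution $(q',\dot H',R')$ at $\delta$ such that $q'\rest\beta\le_{F,n}q$, $R'\subseteq R$, and $q'$ forces $\dot H\cup\{\dot\bp\}\subseteq\dot H'$.
\end{lem}

\begin{proof}
We use induction on $\delta$.

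\smallskip\noindent\emph{Successor step.} By the inductive hypothesis we may assume that $\delta=\beta+1$. Work in $V[G_\beta]$ with $q\in G_\beta$. Put $M^\gamma=M[H\cap\PP^\gamma_\beta]$ for $\gamma\le\alpha$, put $\cU^\gamma=\cU^\gamma_\beta$ for $\gamma<\alpha$, and let
\[\cU^\alpha=\{X\in\cP(\w)\cap M^\alpha:R\subseteq^*X\}.\]
Complete this to a tower by a countable model $M^{\alpha+1}$ containing all these objects. By Lemma \ref{ideal}(3), there is a name $\dot\cU$ for an ultrafilter disjoint from $\cI^\alpha$ that contains $\cU^\gamma_{\beta+1}$ for all $\gamma<\alpha$. Apply Theorem \ref{onestep} to $\dot\cU$ and the triple at coordinate $\beta$ of $\bp$, taking $\Theta=z=\emptyset$ if $\bp$ specifies none. This gives a function $h$.

Back in $V$, use Lemma \ref{bound} to extend $q$ in the sense of $\le_{F,n}$ so that it bounds $h$. Choose $\{n_i:i\in\w\}\subseteq R$ sparse for the bound. Fix an uncountable almost disjoint family in $V$. A non-principal ultrafilter contains at most one of its members, so Theorem \ref{onestep} excludes only countably many of them. By Lemma \ref{bound}, a further $\le_{F,n}$-extension forces that a particular member $I$ is not excluded.

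Let $q'(\beta)$ name the condition provided by the theorem. Let $R'=\{n_{2i+1}:i\in I\}$, and let $H'$ correspond to $H*K^\alpha$. These are as required.

\smallskip\noindent\emph{Limit step.} List the dense open subsets of $\PP^\alpha_\delta$ in $M$ as $\cD_j$, $j\ge1$. List the $\PP^\alpha_\delta$-names in $M$ for subsets of $\w$ as $\dot X_i$. List as $(\gamma_i,\dot Y_i)$ the pairs such that $\gamma_i<\alpha$ and $\dot Y_i\in M$ is a $\PP^{\gamma_i}_\delta$-name for a subset of $\w$.

We construct ordinals $\beta_j$ increasing and cofinal in $N^*\cap\delta$, solutions $(q_j,\dot H_j,R_j)$ at $\beta_j$, and $P_{\beta_j}$-names $\dot\bp_j$ for a decreasing sequence in $\PP^\alpha_\delta$. For $j=0$ these are the given data. The condition $q_j$ forces $\dot\bp_j\rest\beta_j\in\dot H_j$. For $j\ge1$ it also forces that the second entry of $\dot\bp_j$ has domain inside $\beta_j$. All extensions of $q_j$ in round $j$ are in the sense of $\le_{F_j,n+j}$, where $F\subseteq F_j\subseteq\beta_j$ and the $F_j$ are chosen by bookkeeping for the fusion lemma.

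Put $\dot\bp_1=\dot\bp_0$. In round $j\ge1$, work first in $V[G_{\beta_j}]$. Let $\dot W_j$ name the intersection of those $\dot Y_i$, $i<j$, that $\bp_j$ forces into $\dot\cU^{\gamma_i}_\delta$. For $\sigma\in2^j$ let $Z^j_\sigma$ be the set of $k$ such that some $\br\le\bp_j$ with $\br\rest\beta_j\in H_j$ forces
\begin{equation}\label{pattern}
k\in\dot W_j\quad\text{and}\quad\forall i<j\ \big(k\in\dot X_i\leftrightarrow\sigma(i)=1\big).
\end{equation}
These sets belong to $M[H_j]$, and their union is $Z(\bp_j,\dot W_j)$. As in \eqref{Zlarge}, this union is in $\cU^\gamma_{\beta_j}$ for some $\gamma<\alpha$, so it almost contains $R_j$. Since $R_j$ is unsplit over $M[H_j]$, there is a lexicographically greatest $\sigma_j$ with $R_j\subseteq^*Z^j_{\sigma_j}$.

By Lemma \ref{bound}, extend $q_j$ to bound the finite set $R_j\setminus Z^j_{\sigma_j}$. In $V$, choose $k_j\in R_j$ above this bound and above the earlier $k_i$. Let $\dot\bp_{j+1}$ name an extension of $\bp_j$ in $\cD_j$ that forces \eqref{pattern} for $k_j$ and $\sigma_j$, and whose restriction to $\beta_j$ is in $H_j$.

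To end round $j\ge0$, extend $q_j$ again so as to leave finitely many possibilities for $\dot\bp_{j+1}$. Choose $\beta_{j+1}$ above the domains of their second entries, and large enough for cofinality. Apply the inductive hypothesis to $\dot\bp_{j+1}\rest\beta_{j+1}$ to get the next solution.

Let $q'$ be the fusion of the $q_j$, let $R'=\{k_j:j\ge1\}$, and let $\dot H'$ name the filter generated by the $\bp_j$. Work below $q'$. The filter $H'$ is generic over $M$. Its restriction to $\beta_j$ is a generic filter contained in $H_j$, and so equals $H_j$. The first entry of each $\bp_j$ has its support in $N^*$, and its restrictions to all $\beta_i$ are in the generic filter. So it is in $G_\delta$. This proves (1).

If $Y_i\in\cU^{\gamma_i}_\delta$, then some $\bp_j$ forces this, and \eqref{pattern} puts almost all $k_j$ in $Y_i$. This proves (3).

For (2), note that $Z^{j+1}_\sigma\subseteq Z^j_{\sigma\rest j}$ for $\sigma\in2^{j+1}$. So $Z^j_{\sigma_{j+1}\rest j}$ almost contains $R_{j+1}$. It then almost contains $R_j$, which it does not split. Hence $\sigma_{j+1}\rest j\le\sigma_j$ lexicographically. It follows that $\sigma_j(i)$ is eventually constant for each $i$. By \eqref{pattern}, $X_i$ does not split $R'$.
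\end{proof}

\begin{thm}\label{preserve}
$P_{\w_2}$ is $\w^\w$-bounding. For each $\alpha<\lambda$ it forces the following: given countably many colorings of fronts on $\w$ of rank at most $\alpha$, some infinite set in $V$ is almost homogeneous for all of them.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{bound}. For the second, choose $N^*$ containing a given condition $p$ and a name for the sequence of colorings. Any pseudointersection of $\cU$ gives a solution at $0$. Lemma \ref{induction}, applied to $(p,\emptyset)$, gives a solution $(q,\dot H,R)$ at $\w_2$ with $q\Vdash p\in\dot G$.

Work in an extension through $q$, and put $M^\gamma=M[H\cap\PP^\gamma_{\w_2}]$. Let $c$ be one of the colorings. It belongs to $N[g_{\w_2}]\subseteq M^0$. We define $\bar c$ by recursion on the rank of the node, taking limits along $R$.

Suppose that $1\le\gamma\le\alpha$, and that at the non-terminal nodes of each rank $\eta<\gamma$ the limit exists and is the limit along $\cU^\eta_{\w_2}$. The sequence of these ultrafilters is in $M^\gamma$. So the restriction of $\bar c$ to the nodes of rank less than $\gamma$ is in $M^\gamma$. Hence for a node $s$ of rank $\gamma$, the set $\{k:\bar c(s\cup\{k\})=+\}$ is in $M^\gamma$ and does not split $R$. The limit at $s$ therefore exists, and if $\gamma<\alpha$ it is the limit along $\cU^\gamma_{\w_2}$.

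Thus $R$ stabilizes each of the colorings. Choose $h\in V$ eventually dominating the countably many functions given by \eqref{thin}. Any infinite $h$-sparse subset of $R$ in $V$ is as required.
\end{proof}

\section{Cardinal invariants in the extension}\label{secmodels}

We use the following result of Shelah \cite[Chapter VIII, Lemma 2.4]{shelah}. Under \textsf{CH}, a countable support iteration of length $\w_2$ of forcings with the $\aleph_2$-properness isomorphism condition has the $\aleph_2$-chain condition, and \textsf{CH} holds at every intermediate stage.

\begin{proof}[Proof of Theorem \ref{main}]
Force with $P_{\w_2}$. It is proper, and Shelah's result applies by Proposition \ref{pic}. So cardinals are preserved, every family of $\aleph_1$ reals appears at an intermediate stage, and $\mathfrak c\le\aleph_2$.

By Theorem \ref{preserve}, $\mathfrak d=\aleph_1$, and every coloring of a barrier of rank less than $\lambda$ has an infinite homogeneous set in $V$. This proves (1).

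Let $\cC$ be any $\lambda$-high barrier of the final model, and let $\cH$ be a family of $\aleph_1$ infinite sets. Choose $\beta<\w_2$ with $\cH\subseteq V[G_\beta]$, and let $c$ be the coloring added at coordinate $\beta$. By Proposition \ref{kill}, no member of $\cH$ is almost homogeneous for all the colorings $c\rest\cB_\nu$, $\nu<\lambda$. Lemma \ref{coding} now gives a coloring of $\cC$ with no homogeneous set in $\cH$. Hence $\homm_\cC=\aleph_2=\mathfrak c$. This proves (2) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The first part is Proposition \ref{zfc}. For the second, apply Theorem \ref{main} with $\lambda=\rho(\cC)\cdot\w$.
\end{proof}

In \cite{cglmst} a reaping number $\mathfrak r_\cB$ is defined for each barrier, and it is shown that $\homm_\cB=\max\{\mathfrak d,\mathfrak r_\cB\}$ for non-trivial $\cB$. Taking $\lambda=\w$ gives the following.

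\begin{coro}
It is consistent that $\mathfrak d=\mathfrak r_\sigma=\homm_2=\aleph_1$, while $\mathfrak r_\cB=\homm_\cB=\aleph_2$ for every barrier $\cB$ of infinite rank.
\end{coro}

There is also a topological formulation. A map $f$ from a barrier $\cB$ to a space \emph{converges on $R$} to a point $x$ if each neighborhood of $x$ contains $f[\cB|(R\setminus n)]$ for some $n$.

\begin{coro}
In the model of Theorem \ref{main} there is a family $\cH$ of $\aleph_1$ infinite sets such that every map from a barrier of rank less than $\lambda$ to a compact metric space converges on a member of $\cH$. For a uniform barrier of rank at least $\lambda$ there is no such family, even for the two-point discrete space.
\end{coro}

\begin{proof}
Let $\cH=[\w]^\w\cap V$, and apply Theorem \ref{preserve} to the colorings that record whether $f(s)$ lies in a given member of a countable base. The second assertion is Theorem \ref{main}(2), since a family can be closed under finite modifications.
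\end{proof}

Our models satisfy $\mathfrak c=\aleph_2$, so the hierarchy takes only two values in each of them.

\begin{que}
Can the cardinals $\homm_\cB$, for non-trivial uniform barriers $\cB$, take three different values at once? Can they take $\aleph_1$ different values?
\end{que}

\end{document}
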